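\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\title[Simply branched covers and Hilbert schemes]{Simply branched covers of curves and Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spencer's theorem that every cover of curves over a $p$-adic field is a $p$-adic limit of simply branched covers in a smooth algebraic family. The family is an open subset of a Hilbert scheme, and a dimension count shows that its general member is simply branched. The construction works for separable covers over any field.
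\end{abstract}

\maketitle

\section{Introduction}

By a \textit{cover of curves} over a field $k$ we mean a finite morphism $\pi\colon C\to D$ between smooth, projective, geometrically connected curves over $k$. We call a cover of degree $d$ \textit{simply branched} when none of its geometric fibres has fewer than $d-1$ points.

The moduli of such covers go back to Hurwitz \cite{Hurwitz}, and were given an algebraic foundation by Fulton \cite{Fulton}. More recently, Spencer \cite{SpencerWild} used simply branched covers of $\PP^1$ to compute wild conductor exponents. In \cite[Theorem 1.1]{Spencer} he proved that any cover over a $p$-adic field can be approximated by simply branched ones, and he deduced a conductor formula that allows arbitrary branching \cite[Corollary 1.3]{Spencer}. The purpose of this note is to give a simpler proof of that approximation theorem.

\subsection{Approximation result}

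Spencer's theorem is the case of the following statement in which $k$ is $p$-adic, where separability is automatic.

\begin{theorem}[{= Theorem \ref{thm:main}}]\label{thm:intro}
Let $\pi\colon C\to D$ be a separable cover of curves of degree $d$ over a field $k$. One can find a smooth, geometrically integral $k$-scheme $T$, a point $0\in T(k)$, a smooth proper morphism $q\colon\cC\to T$ whose fibres are geometrically connected, and a finite flat $T$-morphism $\Pi\colon\cC\to D\times T$ of degree $d$, such that:
\begin{enumerate}
\item the fibre $\Pi_0$ is isomorphic to $\pi$;
\item $\Pi_t$ is simply branched for all $t$ in a dense open subscheme $T'\subset T$;
\item if $k$ is a finite extension of $\QQ_p$, then $T'(k)$ meets every $p$-adic neighbourhood of $0$ in $T(k)$.
\end{enumerate}
\end{theorem}

The idea is as follows. We embed $C$ in $D\times\PP^n$ using $\pi$ and a line bundle of large degree, and let $T$ be a neighbourhood of $[C]$ in the Hilbert scheme. Locally on $D\times T$, the universal curve is then given by one monic polynomial of degree $d$. A single cohomological vanishing shows both that $T$ is smooth and that the coefficients of this polynomial vary independently. Having at most $d-2$ distinct roots is a condition of codimension two on a polynomial. Since $D$ has dimension one, a general cover in the family has no such fibre.

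\subsection{Relation to earlier work}

The only earlier proof of the $p$-adic statement that we know is the one in \cite{Spencer}, which builds on Schr\"oer \cite{Schroer}. It uses the cotangent complex to choose a first-order deformation and lift it to all orders, and it follows the ramification points with Newton polygons. It then reaches a smooth base of finite type through Grothendieck's algebraisation theorem, a limit argument and Greenberg's approximation theorem \cite{Greenberg}. None of these steps is needed here, because our family is algebraic and defined over $k$ from the outset, and we never analyse individual ramification points. The only deformation theory we use is the textbook description of a Hilbert scheme near a smooth subvariety (Proposition \ref{prop:hilb}).

Spencer also suggests that a proof by stacks should be possible. Covers of $D$ form an open substack of a stack of stable maps (see \cite{DP}). Along that route one needs the algebraicity and smoothness of this stack, a chart with a rational point above $\pi$, and still an argument that simple branching is dense. Working with embedded curves avoids the stack and the chart, and Lemma \ref{lem:coefficients} gives the density directly.

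We claim no novelty for the principle that simple branching is generic. It is classical over the complex numbers, and Koll\'ar discusses simplifying the ramification of separable covers, including in positive characteristic, in \cite{KollarPell}. The idea of moving the branching of $C\to D$ by deforming $C$, with a very positive normal bundle, inside a variety fibred over $D$ is borrowed from Graber--Harris--Starr \cite{GHS} and de Jong--Starr \cite{dJS}; see also \cite[\S5]{CJLLV}. The dimension count is of the usual Bertini type. The passage from one smooth $p$-adic point of a parameter space to general ones is also standard, as in \cite{KollarLocal}.

\section{Deforming embedded covers}

In this section we construct the family and prove Theorem \ref{thm:intro}. Products are taken over $k$, and $k[\eps]$ denotes the ring of dual numbers.

\subsection{Hilbert schemes}

Let $X$ be a smooth projective $k$-scheme. Its Hilbert scheme $H$ is locally of finite type over $k$ and carries a universal closed subscheme of $X\times H$, flat over $H$. The formation of both commutes with extension of $k$. We use the following standard facts; see \cite[\S\S3 and 5]{Grothendieck} or \cite[\S3.2 and \S4.3]{Sernesi}.

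\begin{proposition}[Grothendieck]\label{prop:hilb}
Let $C\subset X$ be a smooth closed subscheme with ideal sheaf $I$ and normal bundle $N=\mathcal{H}om(I/I^2,\OO_C)$.
\begin{enumerate}
\item There is an isomorphism $v\mapsto\nu_v$ from the tangent space of $H$ at $[C]$ to $H^0(C,N)$, given as follows. If a local function $f+\eps f'$ vanishes on the subscheme $C_v\subset X\times\Spec k[\eps]$ corresponding to $v$, then $\nu_v(f)=f'|_C$.
\item If $H^1(C,N)=0$, then $H$ is smooth over $k$ at $[C]$.
\end{enumerate}
\end{proposition}

\begin{notation}
From now on, $\pi\colon C\to D$ is a separable cover of curves of degree $d$ over $k$, and $g$ is the genus of $C$. Fix an embedding $\iota\colon C\hookrightarrow\PP^n$ over $k$ such that $L=\iota^*\OO(1)$ satisfies
\[
\deg L>2g-2+d.
\]
Any sufficiently high power of an ample line bundle gives one. We regard $C$ as a closed subscheme of $X=D\times\PP^n$ through $(\pi,\iota)$, and keep the notation $H$, $I$, $N$ from above.
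\end{notation}

\begin{lemma}\label{lem:vanishing}
If $Z\ge0$ is a divisor of degree at most $d$ on $C$, then $H^1(C,N(-Z))=0$. In particular, $H^1(C,N)=0$, and the restriction map $H^0(C,N)\to H^0(Z,N|_Z)$ is surjective.
\end{lemma}

\begin{proof}
Writing $\Theta$ for tangent bundles, we have $N=(\pi^*\Theta_D\oplus\iota^*\Theta_{\PP^n})/\Theta_C$. The natural map $\iota^*\Theta_{\PP^n}\to N$ is therefore surjective wherever $\pi$ is \'etale, which is at all but finitely many points. By the Euler sequence, $\iota^*\Theta_{\PP^n}$ is a quotient of $L^{\oplus(n+1)}$. So there is a map
\[
L(-Z)^{\oplus(n+1)}\longrightarrow N(-Z)
\]
whose cokernel has finite support. It is surjective on $H^1$, since $H^2$ of its kernel and $H^1$ of its cokernel vanish. But $H^1(C,L(-Z))=0$, because $\deg L(-Z)>2g-2$. The last assertion follows from the exact sequence $0\to N(-Z)\to N\to N|_Z\to0$.
\end{proof}

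\subsection{Main theorem}

For an open neighbourhood $T$ of the point $0=[C]\in H(k)$, let $\cC\subset D\times\PP^n\times T$ be the universal subscheme, with projections
\[
q\colon\cC\to T\qquad\text{and}\qquad\Pi\colon\cC\to D\times T.
\]
By construction, $\Pi_0=\pi$. We prove Theorem \ref{thm:intro} in the following form.

\begin{theorem}\label{thm:main}
The neighbourhood $T$ can be chosen so that:
\begin{enumerate}
\item $T$ is smooth and geometrically integral, $q$ is smooth and proper with geometrically connected fibres, and $\Pi$ is finite flat of degree $d$;
\item $\Pi_t$ is simply branched for all $t$ in a dense open subscheme $T'\subset T$;
\item if $k$ is a finite extension of $\QQ_p$, then $T'(k)$ meets every $p$-adic neighbourhood of $0$ in $T(k)$.
\end{enumerate}
\end{theorem}

The first part only requires us to take $T$ small enough.

\begin{lemma}\label{lem:family}
Some affine open neighbourhood $T$ of $0$ satisfies Theorem \ref{thm:main}(1).
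\end{lemma}

\begin{proof}
By Lemma \ref{lem:vanishing} and Proposition \ref{prop:hilb}(2), we may take $T$ smooth. The morphism $q$ is flat and proper. At every point of $q^{-1}(0)=C$, the morphism $q$ is smooth and $\Pi$ is quasi-finite and flat, the last by the fibrewise criterion for flatness \cite[11.3.10]{EGA}. These are open conditions on $\cC$ and $q$ is a closed map, so they hold everywhere after shrinking $T$. By semicontinuity, we may also assume that $h^0(\cC_t,\OO_{\cC_t})\le1$ for all $t\in T$.

Finally, take $T$ affine and connected. Being smooth and connected with a rational point, it is geometrically integral. The morphism $\Pi$ is proper and quasi-finite, hence finite, and its degree is $d$ because $D\times T$ is connected. Thus each $\cC_t$ is non-empty, so it has $h^0(\cC_t,\OO_{\cC_t})=1$ and is geometrically connected.
\end{proof}

Fix such a $T$. The key step is to show that each fibre of $\pi$ moves freely in this family.

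\begin{lemma}\label{lem:coefficients}
Suppose that $k$ is algebraically closed, and let $b\in D(k)$. There are an open neighbourhood $V$ of $(b,0)$ in $D\times T$ and a smooth morphism $c=(c_0,\dots,c_{d-1})\colon V\to\A^d$ such that $\Pi^{-1}(V)$ is isomorphic over $V$ to the zero scheme in $V\times\A^1$ of
\[
F=y^d+c_{d-1}y^{d-1}+\dots+c_0.
\]
\end{lemma}

\begin{proof}
Let $Z=\pi^{-1}(b)$ be the scheme-theoretic fibre, a divisor of degree $d$ on $C$. Choose a hyperplane in $\PP^n$ that misses $\iota(Z)$. On its complement $\A^n$, choose a linear function $y$ that separates the points of $\iota(Z)$ and is non-constant on the tangent line to $\iota(C)$ at each of them. Then $y$ embeds $Z$ in $\A^1$, so $1,y,\dots,y^{d-1}$ is a basis of $H^0(Z,\OO_Z)$.

Since $\Pi$ is a closed map, $(b,0)$ has an affine neighbourhood $V$ such that $\Pi^{-1}(V)$ misses the hyperplane. By Nakayama's lemma, after shrinking $V$ the functions $1,y,\dots,y^{d-1}$ form a basis of the vector bundle $\Pi_*\OO_{\cC}$ over $V$. Expanding $y^d$ in this basis gives a monic polynomial $F$ with
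\[
\Pi^{-1}(V)\cong\Spec\bigl(\OO(V)[y]/(F)\bigr).
\]
Its coefficients define $c$. As $V$ is smooth and may be shrunk further, it remains to prove that $\der c$ is surjective at $(b,0)$.

Let $V_0\subset D$ be the fibre of $V$ over $0\in T$, and let $F_0\in\OO(V_0)[y]$ be the restriction of $F$. The zero scheme of $F_0$ in the surface $V_0\times\A^1$ is isomorphic to the smooth curve $\pi^{-1}(V_0)$, so $\der F_0$ vanishes nowhere on it. Viewed as a function on $V_0\times\A^n$, the polynomial $F_0$ therefore gives a nowhere vanishing section of $I/I^2$ over $\pi^{-1}(V_0)$. Hence evaluation at $F_0$ is a surjection $N|_Z\to\OO_Z$ of sheaves on the finite scheme $Z$. By Lemma \ref{lem:vanishing}, the map
\[
H^0(C,N)\longrightarrow H^0(Z,\OO_Z),\qquad\nu\longmapsto\nu(F_0)|_Z \tag{$*$}
\]
is surjective.

Now let $v\colon\Spec k[\eps]\to T$ be a tangent vector at $0$. The pullback of $c_j$ to $V_0\times\Spec k[\eps]$ has the form $c_j|_{V_0}+\eps c_j'$ with $c_j'\in\OO(V_0)$, and $c_j'(b)$ is the derivative of $c_j$ at $(b,0)$ in the direction $(0,v)$. The pullback of $F$ is $F_0+\eps\sum_jc_j'y^j$, and it vanishes on $C_v$. Proposition \ref{prop:hilb}(1) gives
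\[
\nu_v(F_0)|_Z=\sum_{j=0}^{d-1}c_j'(b)\,y^j.
\]
Every section of $N$ is of the form $\nu_v$, and $(*)$ is surjective. So $(c_0'(b),\dots,c_{d-1}'(b))$ takes every value in $k^d$ as $v$ varies, as required.
\end{proof}

We can now finish by counting dimensions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:family}. Put $m=\dim T$.

For (2), we may assume that $k$ is algebraically closed. Indeed, the construction commutes with extension of $k$, and the projection $T_{\bar k}\to T$ is open, so we may take for $T'$ the image of an open set that works over $\bar k$.

View $\A^d$ as the space of monic polynomials of degree $d$, and let $\Delta\subset\A^d$ consist of those with at most $d-2$ distinct roots. Under the finite morphism
\[
\A^d\to\A^d,\qquad(r_1,\dots,r_d)\mapsto\prod_i(y-r_i),
\]
$\Delta$ is the image of a finite union of linear subspaces of codimension two (an empty union if $d\le2$). So $\Delta$ is closed of codimension at least two.

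Cover $D\times\{0\}$ by finitely many open sets $V_i$ as in Lemma \ref{lem:coefficients}, and let $\Sigma_i\subset V_i$ be the preimage of $\Delta$ under the corresponding smooth morphism $V_i\to\A^d$. Then $\Sigma_i$ is exactly the set of points of $V_i$ over which the geometric fibre of $\Pi$ has at most $d-2$ points. By smoothness,
\[
\dim\Sigma_i\le\dim(D\times T)-2=m-1,
\]
so the image of $\Sigma_i$ in $T$ is not dense. The image in $T$ of $(D\times T)\setminus\bigcup_iV_i$ is closed, as $D$ is proper, and it does not contain $0$. Removing the closures of these finitely many images from the irreducible scheme $T$ leaves a dense open set $T'$. For $t\in T'$, every geometric fibre of $\Pi_t$ has at least $d-1$ points. This proves (2).

For (3), let $k/\QQ_p$ be finite. Since $T$ is smooth, there are a Zariski-open neighbourhood $W$ of $0$ and an \'etale morphism $\varphi\colon W\to\A^m$. As $\dim(W\setminus T')<m$, some non-zero polynomial $h\in k[x_1,\dots,x_m]$ vanishes on $\varphi(W\setminus T')$. Let $U\subset W(k)$ be any $p$-adic neighbourhood of $0$. By the inverse function theorem \cite[Part II, Chapters II--III]{Serre}, $\varphi(U)$ contains an open ball in $k^m$, and $h$ cannot vanish identically on a ball. So there is a point $t\in U$ with $h(\varphi(t))\ne0$, and this point lies in $T'(k)$.
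\end{proof}

\begin{remark}
The base constructed in \cite{Spencer} is a curve, although the statement there does not require this. We can arrange the same. In the last paragraph of the proof, choose a $k$-rational line $\ell\subset\A^m$ through $\varphi(0)$ on which $h$ is not identically zero, and restrict the family to the connected component of $\varphi^{-1}(\ell)$ containing $0$. This is a smooth, geometrically integral curve, all but finitely many of whose points lie in $T'$.
\end{remark}

\end{document}
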